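\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\negl}{\mathrm{negl}}
\newcommand{\Err}{\mathrm{Err}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\sV}{\mathcal{V}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{condition}[theorem]{Condition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title{A strong invariance principle for the leading particles\\ of the symmetric exclusion process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider symmetric exclusion on $\Z$ started from a step configuration of positive lower density. We show that its right-most particles can be coupled, for all time, with the right-most particles of a system of independent Brownian motions. The error is a power of $\log t$ when the jumps have an exponential moment, and $t^{1/r+\eps}$ when they have a moment of order $r\ge3$. These rates are optimal up to the power of the logarithm and the $\eps$.

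It follows that the Gumbel law of Conroy and Sethuraman holds if and only if the jump tail is $o(x^{-3}\log x)$ and the initial configuration has a density. It also follows that this law extends to a functional limit of Brown--Resnick type, and that the leading particle obeys two laws of the iterated logarithm.

The proofs rest on a total variation bound between stirring and independent particles observed at infinitely many times, and on a dyadic coupling for bridges of finitely many stirring particles.
\end{abstract}

\section{Introduction}

Let $\{p_i\}$ be a symmetric, irreducible probability distribution on $\Z$. Let $Y$ have this distribution, and put $\sigma^2=E[Y^2]$. In the symmetric exclusion process $\{\eta_t\}$, a particle at $x$ attempts a jump to $y$ at rate $p_{y-x}$, and the attempt succeeds if $y$ is empty. The generator acts on local functions by
\[
\mathcal Lf(\eta)=\sum_{x,y}p_{y-x}\,\eta(x)(1-\eta(y))\,[f(\eta^{x,y})-f(\eta)],
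\]
where $\eta^{x,y}$ is $\eta$ with the values at $x$ and $y$ exchanged; see \cite{Lig85}. We start with particles on a set $S\subset\{\dots,-1,0\}$. The ordered positions at time $t$ are written $X_t=X_t^{(0)}>X_t^{(1)}>\cdots$. For nearest-neighbor jumps, $X_t$ is the position of a tagged particle.

\subsection{Main problem and context}

For nearest-neighbor jumps and the full step, Arratia \cite{Arr83} proved that $X_t/\sqrt t-\sqrt{\log t}\to0$ almost surely. He asked whether $X_t$ has the same Gumbel fluctuations as the maximum of independent walks. Conroy and Sethuraman \cite{CS23} showed that it does. With
\[
a_t=\log\frac{t}{\sqrt{2\pi}\log t},\qquad b_t=\sqrt{\frac t{\log t}},
\]
their main theorem states that
\begin{equation}\label{gumbel}
\lim_{t\to\infty}P\Big(\frac{X_t}{\sigma b_t}-a_t\le x\Big)=\exp(-\sigma\rho e^{-x}),\qquad x\in\R,
\end{equation}
when $Y$ has an exponential moment and the initial law is a periodic product measure of mean density $\rho$.

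The same authors treated nearest-neighbor exclusion in higher dimensions in \cite{CS25}. With Gonz\'alez Casanova \cite{CGS25}, they strengthened \eqref{gumbel} to a Poisson limit for the point process of extremes at time $t$. That work allows up to $K$ particles per site and product measures with a Ces\`aro density, and again assumes an exponential moment. Extremes of independent walks, with light or heavy tails, are studied in \cite{MY20}.

These limit laws for exclusion concern a single time. They leave open whether the trajectory of the front resembles that of independent particles, how accurately it does so, and which hypotheses \eqref{gumbel} requires.

\subsection{Discussion of results}

Our main result, Theorem \ref{strong}, is an approximation of Koml\'os--Major--Tusn\'ady type \cite{KMT}. It couples the leading exclusion particles with the leading members of a family of independent Brownian motions started from $S$. Under the moment hypothesis of \cite{CS23} the error is a power of $\log t$, whereas the fluctuations in \eqref{gumbel} have order $\sqrt{t/\log t}$. Proposition \ref{sharp} gives nearly matching lower bounds, and shows that our weakest moment conditions are necessary.

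Limit theorems for the front then reduce to Gaussian computations. Theorem \ref{limit} gives necessary and sufficient conditions for \eqref{gumbel} and upgrades it to a functional limit. Theorem \ref{lil} identifies the almost sure upper and lower envelopes of $X_t$.

The first step needs only a finite mean. Theorem \ref{exact} shows that the leading exclusion particles can be made to coincide exactly with leading independent walkers at all large times $n^\gamma$, for any $\gamma>2$.

\subsection{Proof technique}

We record the labels and positions of the particles beyond a high level at each time of a grid. To compare the records of the two systems, we use the integration-by-parts formula for their semigroups \cite[Ch.~VIII]{Lig85}. In \cite{CS23} this formula is applied to covariances. Here we apply it to an arbitrary function of all the records, and bound the result by an entropy production. The strong Rayleigh property is not needed.

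Between grid times, a bounded number of leading particles are isolated from the others, and it remains to couple their bridges with Brownian bridges. The classical coupling of finitely many stirring particles with independent walks \cite{DP91,FPSV91} has error $t^{1/4+\eps}$. We do better by running the dyadic scheme of \cite{KMT}, with a transport estimate for the stirring kernel in place of the quantile transformation. Coupling on a grid and then filling in bridges is a familiar device; see for instance \cite{KKM26}.

\subsection*{Notation}
We write $\zeta$ for a rate one random walk with jump law $\{p_i\}$, and $P_x$ for its law started at $x$. The walks $\zeta_i$, $i\in S$, are independent, with $\zeta_i(0)=i$. The standard normal tail is $\bar\Phi$. Constants $c,C>0$ may change from line to line.

When a large parameter $T$ is present, we put $L=\log T$. A quantity is \emph{negligible}, written $\negl$, if it is $O(T^{-A})$ for every $A$, uniformly in the other variables. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has negligible probability. From now on $K$ denotes a power of $L$. Its exponent may change from line to line, and depends only on the number of particles being followed.

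\subsection*{Contents}
Section \ref{results} states the results, and Section \ref{props} develops the comparison with independent walks. The coupling theorems are proved in Section \ref{proofs}, using a bridge coupling established in Section \ref{bridges}. Section \ref{laws} derives the limit laws and the lower bounds. Estimates for a single walk are in the Appendix.

\section{Main results}\label{results}

The following is assumed throughout.

\begin{condition}\label{ic}
The set $S\subset\{\dots,-1,0\}$ is deterministic, and $\liminf_{n}|S\cap(-n,0]|/n>0$.
\end{condition}

We say that $S$ has \emph{density} $\rho$ if $|S\cap(-n,0]|/n\to\rho$. Except in Theorem \ref{exact}, we also assume $\sigma<\infty$. Two conditions on the jumps will appear:
\begin{align}
&P(|Y|>x)=o(x^{-3}\log x),\qquad x\to\infty,\tag{T}\label{T}\\
&E\big[|Y|^3/\log(2+|Y|)\big]<\infty.\tag{M}\label{M}
\end{align}
A third moment implies \eqref{M}, which implies \eqref{T}.

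Let $W_i(t)=i+\sigma B_i(t)$, $i\in S$, where the $B_i$ are independent standard Brownian motions. Let $W_t^{(0)}\ge W_t^{(1)}\ge\cdots$ be their ordered positions.

\begin{theorem}\label{strong}
Fix $m\ge0$ and $\eps>0$, and put $\Err_t=\max_{j\le m}|X_t^{(j)}-W_t^{(j)}|$. In each case below, $\{\eta_t\}$ and $\{W_i\}$ can be constructed on one probability space so that the stated bound holds.
\begin{enumerate}
\item[(a)] If $E[e^{\theta|Y|}]<\infty$ for some $\theta>0$, then $\Err_t=O((\log t)^{C})$ a.s., where $C$ depends only on $m$.
\item[(b)] If $E|Y|^r<\infty$ with $r>3$, or if \eqref{M} holds and $r=3$, then $\Err_t=O(t^{1/r+\eps})$ a.s.
\item[(c)] If \eqref{T} holds, then $P(\sup_{t\le s\le2t}\Err_s>t^{1/3+\eps})\to0$.
\end{enumerate}
\end{theorem}

\begin{prop}\label{sharp}
\begin{enumerate}
\item[(a)] Under any coupling, $\limsup_t|X_t-W_t^{(0)}|/\log t>0$ a.s.
\item[(b)] If $E|Y|^r=\infty$, then under any coupling $\limsup_t|X_t-W_t^{(0)}|/t^{1/r}>0$ a.s.
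\item[(c)] If \eqref{M} fails, then $\limsup_tX_t/\sqrt{t\log t}=\infty$ with positive probability.
\item[(d)] If \eqref{T} fails, then $\limsup_tP(X_t>A\sqrt{t\log t})>0$ for every $A$.
\end{enumerate}
\end{prop}

We will see that $\limsup_t W_t^{(0)}/\sqrt{t\log t}\le\sigma$ a.s. Hence \eqref{M} is necessary for any almost sure approximation at the scale of the front, and \eqref{T} is necessary for any approximation in probability.

To state the limit laws, put $G_t^{(j)}=X_t^{(j)}/(\sigma b_t)-a_t$ and $G_t=G_t^{(0)}$. Let $\{x_l\}$ be a Poisson process on $\R$ with intensity $\sigma\rho e^{-x}dx$, and attach an independent standard Brownian motion $B'_l$ to each point. Let $Z^{(0)}(s)\ge Z^{(1)}(s)\ge\cdots$ be the ordered values of $x_l+B'_l(s)-s/2$. The process $Z^{(0)}$ is the stationary process of Brown and Resnick \cite{BR77}.

\begin{theorem}\label{limit}
For $\rho>0$, the following are equivalent.
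\begin{enumerate}
\item[(i)] The Gumbel law \eqref{gumbel} holds.
\item[(ii)] Condition \eqref{T} holds, and $S$ has density $\rho$.
\item[(iii)] For every $m$, as $t\to\infty$, the process $s\mapsto(G^{(j)}_{t+sb_t^2})_{j\le m}$ converges in law to $s\mapsto(Z^{(j)}(s))_{j\le m}$, uniformly on compact subsets of $[0,\infty)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{lil}
If \eqref{M} holds and $S$ has density $\rho$, then almost surely
\[
\limsup_{t\to\infty}\frac{G_t}{\log\log t}=2,\qquad
\liminf_{t\to\infty}\big(G_t+\log\log\log t\big)=\log\frac{\sigma\rho}2 .
\]
\end{theorem}

\begin{remark}\upshape
By conditioning on $S$, the limits in Theorems \ref{limit} and \ref{lil} hold for any initial law under which $S$ has density $\rho$ almost surely. This includes the product measures of \cite{CS23}, and also restrictions of ergodic laws of positive density to the half-line. For $S$ with a density, Theorem \ref{lil} and Proposition \ref{sharp}(c) show that Arratia's law $X_t/\sqrt t-\sigma\sqrt{\log t}\to0$ a.s.\ holds if and only if \eqref{M} does.
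\end{remark}

The last result refers to the stirring particles $\xi_i$, $i\in S$, recalled in Section \ref{props}.

\begin{theorem}\label{exact}
Assume only that $E|Y|<\infty$. Let $\beta\ge0$ and $\gamma>2$ satisfy $2\beta+1/\gamma<1/2$, and put $t_n=n^\gamma$. Then $\{\xi_i\}$ and $\{\zeta_i\}$ can be coupled so that almost surely, for all large $n$, the $\lceil t_n^\beta\rceil$ right-most particles at time $t_n$ have the same labels and positions in the two systems.
\end{theorem}

\begin{remark}\upshape
We do not determine the best power of the logarithm in Theorem \ref{strong}(a), nor whether $\eps$ can be removed in (b). Two of the first $t^\beta$ independent walkers should share a site with probability about $t^{2\beta-1/2}$, which exclusion forbids. We therefore expect the condition on $\beta$ and $\gamma$ in Theorem \ref{exact} to be sharp, but we do not prove this.
\end{remark}

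\section{Properties of the symmetric exclusion process}\label{props}

\subsection{Stirring and negative dependence}

Give each pair $\{x,y\}$ an independent Poisson clock of rate $p_{y-x}$, and exchange the contents of $x$ and $y$ when it rings. Let $\xi_i(t)$ be the position of the particle started at $i$. Each $\xi_i$ is a random walk, and the indicator of $\{\xi_i(t):i\in S\}$ is the exclusion process. The mean density satisfies
\begin{equation}\label{density}
u_t(x):=E[\eta_t(x)]=\sum_{i\in S}P_i(\zeta_t=x)\le P_0(\zeta_t\ge x).
\end{equation}
For any symmetric rates, any deterministic initial set, and distinct $x_1,\dots,x_k$,
\begin{equation}\label{negcor}
E[\eta_t(x_1)\cdots\eta_t(x_k)]\le E[\eta_t(x_1)]\cdots E[\eta_t(x_k)].
\end{equation}
This follows from duality and \cite[Prop.~VIII.1.7]{Lig85}.

Let $\sV$ and $\sU$ be the generators of finitely many labeled stirring particles and of as many independent walks. At a point $w$ with distinct coordinates,
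\begin{equation}\label{gendiff}
(\sV-\sU)G(w)=\sum_{i<j}p_{w_j-w_i}\big[G(w_i,w_j)+G(w_j,w_i)-G(w_i,w_i)-G(w_j,w_j)\big],
\end{equation}
where only the $i$th and $j$th arguments of $G$ are displayed. We also use L\'evy's inequality, $P_x(\max_{s\le t}\zeta_s>z)\le2P_x(\zeta_t>z)$.

\subsection{Comparison with independent walks}

Fix times $t_n\uparrow\infty$ and levels $z_n\in[0,\infty]$. A path is \emph{seen} at time $t_n$ if it is then to the right of $z_n$. Its \emph{record} is the sequence whose $n$th entry is its position at $t_n$ if it is seen, and $*$ otherwise.

Let $\sO=\{(n,w):w>z_n\}$. For $(n,w)\in\sO$, let $f_{n,w}(s,x)$ be the probability that a walk at $x$ at time $s$ is next seen at time $t_n$ and site $w$. This is $0$ if $s\ge t_n$. For $A\subset\sO$, put
\[
h_A(s,x)=\sum_{(n,w)\in A}f_{n,w}(s,x),\qquad D_A(s,x,y)=\sum_{(n,w)\in A}|f_{n,w}(s,x)-f_{n,w}(s,y)|,
\]
\[
\sE(A)^2=\int_0^\infty\sum_{x,y}p_{y-x}\,u_s(x)u_s(y)\,D_A(s,x,y)^2\,ds .
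\]
By Minkowski's inequality, $\sE$ is countably subadditive.

\begin{lemma}\label{tv}
The total variation distance between the families of records of $(\xi_i)_{i\in S}$ and of $(\zeta_i)_{i\in S}$ is at most $\sE(\sO)^2$.
\end{lemma}

\begin{proof}
It suffices to compare expectations of a function $0\le F\le1$ of finitely many entries of finitely many records. Discarding the other particles and all later observation times only decreases $u$ and $D_\sO$.

Let $\Psi(s)$ be the expectation of $F$ when the particles are stirred until time $s$ and move independently afterwards. Then $\Psi$ is continuous. Between observation times,
\[
\Psi'(s)=E[(\sV-\sU)G(\xi(s))],
\]
where $G(w)$ is the expectation of $F$ given the records so far and independent motion from $w$.

Let $\mu_x$ be the law of the future record of a walk at $x$ at time $s$. The bracket in \eqref{gendiff} equals $-\int\tilde F\,d(\mu_{w_i}-\mu_{w_j})^{\otimes2}$ for some $0\le\tilde F\le1$. This signed measure has total mass zero, so the bracket is at most $\frac12\|\mu_{w_i}-\mu_{w_j}\|_1^2$ in absolute value. Given when and where a walk is next seen, the rest of its record does not depend on its starting point. Hence
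\[
\|\mu_x-\mu_y\|_1\le D_\sO(s,x,y)+|h_\sO(s,x)-h_\sO(s,y)|\le2D_\sO(s,x,y).
\]
It follows that $|\Psi'(s)|\le\sum_{x,y}p_{y-x}E[\eta_s(x)\eta_s(y)]D_\sO(s,x,y)^2$. Apply \eqref{negcor} and integrate.
\end{proof}

\begin{lemma}\label{entropy}
Suppose that $t_n\le T$ and $w>z$ for all $(n,w)\in A$, where $T\ge1$ and $z\ge0$. Let $q\ge2P_0(\zeta_T>z)$. Then $\sE(A)^2\le CqT^2$. If $A$ is finite, then also
\[
\sE(A)^2\le6q\log\Big(1+\frac{|A|}q\Big)\sum_{(n,w)\in A}u_{t_n}(w).
\]
\end{lemma}

\begin{proof}
We have $h_A(s,x)\le P_x(\max_{r\le T-s}\zeta_r>z)$, and the right side increases with $x$. By \eqref{density}, the Markov property and L\'evy's inequality,
\begin{equation}\label{uh}
u_s(x)h_A(s,x)\le P_0\big(\max_{r\le T}\zeta_r>z\big)\le q .
\end{equation}
Since $D_A(s,x,y)\le h_A(s,x)+h_A(s,y)$, the integrand in $\sE(A)^2$ is at most
\[
4q\sum_{x,y}u_s(y)p_{x-y}h_A(s,x)\le4q\Big(E_0\max_{r\le T}\zeta_r+E|Y|\Big)\le CqT .
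\]
Here the sum counts walks that reach the positive half-line when one extra jump is inserted at time $s$. This gives the first bound.

For the second, put $\tau=q/|A|$, suppress $s$, and let
\[
Q(x,y)=\sum_{(n,w)\in A}\frac{(f_{n,w}(x)-f_{n,w}(y))^2}{f_{n,w}(x)+f_{n,w}(y)+\tau}.
\]
The Cauchy--Schwarz inequality gives $D_A^2\le(h_A(x)+h_A(y)+q)Q(x,y)$. Using \eqref{uh}, $u\le1$ and symmetry, we get
\begin{equation}\label{EQ}
\sE(A)^2\le3q\int_0^T\sum_{x,y}u_s(x)p_{y-x}Q(x,y)\,ds .
\end{equation}

Let $\phi(v)=(v+\tau)\log(1+v/\tau)-v$. Then $\phi\ge0=\phi(0)$, $\phi''(v)=1/(v+\tau)$, and $\phi(1)\le\log(1+1/\tau)$. Fix $(n,w)\in A$ and write $f=f_{n,w}$, which is summable in $x$. The density $u$ solves the forward equation of the walk, and between observation times $f$ solves the backward equation. Thus
\begin{align*}
\frac d{ds}\sum_xu_s(x)\phi(f(x))
&=\sum_{x,y}u_s(x)p_{y-x}\big[\phi(f(y))-\phi(f(x))-\phi'(f(x))(f(y)-f(x))\big]\\
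&\ge\frac12\sum_{x,y}u_s(x)p_{y-x}\frac{(f(x)-f(y))^2}{f(x)+f(y)+\tau}.
\end{align*}
At an observation time $t_l<t_n$ we have $f(t_l-,x)=1_{\{x\le z_l\}}f(t_l,x)$, so $\sum_xu_s\phi(f)$ can only jump upward. This sum is nonnegative at $s=0$, and tends to $u_{t_n}(w)\phi(1)$ as $s\uparrow t_n$. Integrate, sum over $A$, and use \eqref{EQ}.
\end{proof}

\section{Proofs of the coupling theorems}\label{proofs}

\subsection{Proof of Theorem \ref{exact}}

Choose $\alpha>\beta$ with $2\alpha+1/\gamma<1/2$, and put $M(t,z)=\sum_{w>z}u_t(w)$.

{\bf Step 1. The levels.} Let $T_k=\exp(k^{1/3})$, take $k$ large, and write $T=T_k$. Let $z$ be the least integer with $M(T,z)\le T^\alpha$, and set $z_n=z$ for all $t_n\in(T_{k-1},T_k]$. Lemma \ref{rough}(a) gives $M(T,0)>T^\alpha$, so $z>0$. It also gives
\[
2P_0(\zeta_T>z)\le q:=CT^{\alpha-1/2}\log^2T.
\]
Since $u\le1$, we have $M(T,z)\ge T^\alpha-1$. For $J=\lceil\log^2T\rceil$ we have $(1-1/J)T\le T_{k-1}$. L\'evy's inequality, Lemma \ref{rough}(b) and \eqref{density} therefore give, for $t_n\in(T_{k-1},T_k]$,
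\begin{equation}\label{levels}
\frac{cT^\alpha}{\log^2T}\le M(t_n,z_n)\le2T^\alpha,\qquad \max_{w>z_n}u_{t_n}(w)\le q .
\end{equation}

{\bf Step 2. Total variation.} Let $A_k$ consist of the $(n,w)\in\sO$ with $t_n\in(T_{k-1},T_k]$. Apply the second bound of Lemma \ref{entropy} to the part of $A_k$ with $w\le T^4$. Apply the first bound to the rest, using $P_0(\zeta_T>T^4)\le E|Y|\,T^{-3}$. There are at most $T^{1/\gamma}$ observation times up to $T$, so
\[
\sE(A_k)^2\le CT^{2\alpha+1/\gamma-1/2}\log^3T+CT^{-1}.
\]
Hence $\sum_k\sE(A_k)<\infty$. These bounds remain valid if we set $z_n=\infty$ for $n<N$. By Lemma \ref{tv}, the total variation distance between the records from index $N$ on tends to $0$ as $N\to\infty$.

{\bf Step 3. The coupling.} Goldstein's theorem \cite{Gol79} states that two random sequences in a Polish space can be coupled to agree from some finite index on, provided their tails from index $N$ have total variation distance tending to $0$. Apply it to the records, and then sample each system given its records. By \eqref{levels}, a Chernoff bound and the Borel--Cantelli lemma, more than $\lceil t_n^\beta\rceil$ independent walkers are seen at $t_n$ for all large $n$. The theorem follows. \qed

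\subsection{Proof of Theorem \ref{strong}}\label{mainproof}

Condition \eqref{T} holds in all three cases. Let $p^R_y=p_y1_{\{|y|\le R\}}$ and $\sigma_R^2=\sum_yy^2p_y^R$. The following is proved in Section \ref{bridges}.

\begin{prop}\label{bridge}
Assume \eqref{T}. Fix $\nu\ge1$, and let $L^2\le R\le2T^{2/5}$ and $\Delta\le T$. Let $\xi$ consist of $\nu$ stirring particles with rates $p^R$, started from any distinct sites. One can couple $\xi$ with a standard $\nu$-dimensional Brownian bridge $\Theta$ on $[0,\Delta]$, independent of $\xi(\Delta)$, so that w.o.p.
\[
\sup_{s\le\Delta}\Big|\xi(s)-\Big(1-\frac s\Delta\Big)\xi(0)-\frac s\Delta\xi(\Delta)-\sigma_R\Theta(s)\Big|\le KR .
\]
\end{prop}

In case (a), put $R(t)=\log^2t$. In cases (b) and (c), put $R(t)=t^\kappa$ with $1/r<\kappa<\min(2/5,1/r+\eps)$, where $r=3$ in case (c). Then $E|Y|^{r'}<\infty$ for some $r'>1/\kappa$. In every case, Markov's inequality gives $\delta\in(0,1/100)$ such that, for large $t$,
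\begin{equation}\label{Rcond}
tP(|Y|>R(t))\le Ct^{-4\delta},\qquad \sqrt t\,(\sigma-\sigma_{R(t)})\le CR(t).
\end{equation}

Let $t_n=n^3$. We group the indices $n$ into \emph{windows} $T\le t_n<(1+\delta)T$, where $T$ runs over the powers of $1+\delta$. For a given window, put
\[
T'=(1+2\delta)T,\quad R=R(T'),\quad d=T^{9/20},\quad z=(1-\delta)\sigma\sqrt{TL},\quad e_T=T\,E[|Y|;|Y|>\delta z].
\]
For large $T$ we have $t_{n+1}\le T'$ and $t_{n+1}-t_n\le CT^{2/3}$. Call a path \emph{high} if it reaches $[z,\infty)$ by time $T'$. Call a probability \emph{small} if it is $O(T^{-\delta}+e_T)$.

Under \eqref{T}, $E[|Y|;|Y|>x]=o(x^{-2}\log x)$, so $e_T\to0$. Under \eqref{M}, the sum of $e_T$ over all windows is at most $CE[|Y|^3/\log(2+|Y|)]<\infty$. It therefore suffices to prove
\begin{equation}\label{goal}
\Err_t\le KR\quad\text{for all $t\in[t_n,t_{n+1}]$ and all $n$ in the window,}
\end{equation}
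outside an event of small probability and events that a.s.\ occur for only finitely many windows.

{\bf Step 1. Grid times.} Couple $\{\xi_i\}$ with $\{\zeta_i\}$ by Theorem \ref{exact}, taking $\gamma=3$, $\beta=1/200$, and $\alpha=1/100$ in its proof. Couple each $\zeta_i$ with $W_i$ by Lemma \ref{single}, independently over $i$.

Consider the expected number of $i$ such that $\zeta_i$ has a jump larger than $R$ by time $T'$ and one of $\zeta_i,W_i$ is high. For high $\zeta_i$ this is small by Lemma \ref{first}(b). For high $W_i$ it is $O(T^{2\delta}T^{-4\delta})$, by Lemma \ref{first}(a), \eqref{Rcond} and the independence in Lemma \ref{single}. The remaining high particles are controlled by Lemmas \ref{single} and \ref{first}(c). So, outside an event of small probability,
\begin{equation}\label{skeleton}
|\zeta_i(t_n)-W_i(t_n)|\le KR\quad\text{whenever $t_n\le T'$ and $\max(\zeta_i(t_n),W_i(t_n))\ge z$.}
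\end{equation}
We keep only the values of the three systems at the grid times. The paths in between will be resampled.

{\bf Step 2. An isolated leading group.} Let $\nu_n$ be the least $\nu\ge m+1$ with $X^{(\nu-1)}_{t_n}-X^{(\nu)}_{t_n}\ge10d$. Let $c_n$ be the midpoint of this gap, and let $\sI_n$ be the set of labels of the $\nu_n$ particles to its right. Call $n$ \emph{regular} if
\[
\nu_n\le m+20\qquad\text{and}\qquad X_{t_n}^{(m+20)}\ge z+\sqrt T.
\]
This property depends only on $\xi(t_n)$.

If $\nu_n>m+20$, then $X^{(m)}_{t_n},\dots,X_{t_n}^{(m+20)}$ lie in an interval of length $200d$. For large $n$ they are all seen. By \eqref{negcor} and \eqref{levels}, the probability that $21$ seen particles lie so close together is at most
\[
Ct_n^\alpha\big(t_n^{9/20+\alpha-1/2}\log^2t_n\big)^{20}=O(n^{-2}).
\]
So $\nu_n\le m+20$ for all large $n$, a.s.

The number of $i$ with $W_i(t_n)\ge z+2\sqrt T$ is a sum of independent indicators. Its mean is at least
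\[
|S\cap[-\sqrt T,0]|\;\bar\Phi\big((1-\delta)\sqrt L+3/\sigma\big)\ge T^{\delta/2},
\]
so w.o.p.\ it exceeds $m+21$. By \eqref{skeleton} and the agreement of records, every $n$ in the window is regular, apart from the exceptions allowed in \eqref{goal}.

{\bf Step 3. Filling in the paths.} Let $F_n$ be the event that some high stirring particle, during $[t_n,t_{n+1}]$, makes a jump larger than $R$ or moves further than $d$ from its position at $t_n$. By Lemma \ref{local}(a), it is negligibly likely that the jumps of size at most $R$ carry a given walk that far. Hence, by Lemma \ref{first}(b) and (c), the sum of $P(F_n)$ over the window is small.

Condition on a regular value of $\xi(t_n)$, and define two processes on $[t_n,t_{n+1}]$.
\begin{itemize}
\item The process $\xi^-$ moves the particles outside $\sI_n$, using only the clocks of pairs contained in $(-\infty,c_n]$.
\item The process $\xi^+$ moves the particles of $\sI_n$. It uses the clocks of pairs of length at most $R$ contained in $(c_n,\infty)$, and fresh clocks on all other pairs of length at most $R$.
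\end{itemize}
These processes are independent, and $\xi^+$ is a stirring process with rates $p^R$. Off $F_n$, the particles of $\sI_n$ stay above $c_n+4d$ and make no jump larger than $R$, while no other particle reaches $c_n$. So $\xi=(\xi^+,\xi^-)$ off $F_n$.

Attach to $\xi^+$ the bridge $\Theta$ of Proposition \ref{bridge}. It is independent of $(\xi^+(t_{n+1}),\xi^-(t_{n+1}))$. The joint law of $\xi(t_{n+1})$ and $\Theta$ is therefore within total variation distance $2P(F_n\mid\xi(t_n))$ of the product of its marginals. By maximal coupling given $\xi(t_{n+1})$, we may change $\Theta$ on an event of at most this probability so that it becomes exactly independent of $\xi(t_{n+1})$.

Now take the grid values from Step 1. Independently for each $n$, sample the stirring path on $[t_n,t_{n+1}]$ together with $\Theta$, from their joint law given $\xi(t_n)$ and $\xi(t_{n+1})$. Use fresh Brownian bridges for labels outside $\sI_n$, and for all labels when $n$ is not regular. Define $W_i$ on the interval as the linear interpolation of its grid values plus $\sigma$ times its bridge.

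By the Markov property, $\xi$ is a stirring process. Given all the grid values, the bridges are independent and standard. So the $W_i$ are independent Brownian motions of variance $\sigma^2$.

{\bf Step 4. Conclusion.} Apart from the allowed exceptions, the following hold for every $n$ in the window:
\begin{itemize}
\item $n$ is regular, \eqref{skeleton} holds, and the records agree at $t_n$ and $t_{n+1}$;
\item $F_n$ does not occur;
\item the bound of Proposition \ref{bridge} holds for the particles of $\sI_n$, with $\sigma$ in place of $\sigma_R$ (by \eqref{Rcond});
\item no high $W_i$ moves further than $d$ during $[t_n,t_{n+1}]$ (by Lemma \ref{first}(c)).
\end{itemize}
The particles of $\sI_n$ then lead the exclusion process throughout the interval. In particular, they coincide with the corresponding $\zeta_i$ at both of its ends. By \eqref{skeleton} and the bridge bound, $|\xi_i-W_i|\le KR$ on the interval for $i\in\sI_n$.

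For $i\notin\sI_n$ we have $\zeta_i(t_n)\le c_n-5d$. Since $KR\le d$ and $c_n\ge z+\sqrt T$, \eqref{skeleton} gives $W_i(t_n)\le c_n-4d$. So this $W_i$ stays below $c_n$. Thus $\sI_n$ is also the leading group of the Brownian system. As $|\sI_n|\ge m+1$, this proves \eqref{goal}. \qed

\section{Bridges of finitely many stirring particles}\label{bridges}

We work in the setting of Proposition \ref{bridge}. Let $\pi_t$ be the transition function of a walk with rates $p^R$, and let $\varphi_t$ be the centered normal density of variance $\sigma_R^2t$. Let $V_t$ be the transition kernel of $\xi$, which is symmetric. Put
\[
\Gamma_t(x,y)=\prod_{i=1}^\nu\varphi_t(y_i-x_i),\qquad
\omega_t(y)=\frac R{\sqrt t}+\sum_{i<j}\frac R{R+|y_i-y_j|}.
\]

\subsection{The transition kernel}

\begin{lemma}\label{kernel}
Let $L^{16}R^2\le t\le T$ and $x,y\in\Z^\nu$, where $x$ has distinct coordinates. Then
\[
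|V_t(x,y)-\Gamma_t(x,y)|\le K\omega_t(y)\Gamma_t(x,y)+\negl .
\]
\end{lemma}

\begin{proof}
For $\nu=1$ this is Lemma \ref{local}(c), so let $\nu\ge2$. Put $t_*=L^{12}R^2$ and
\[
I(w)=\sum_{i<j}p^R_{w_j-w_i}(w_j-w_i)^2.
\]
By \eqref{negcor} and Lemma \ref{local}(b), from any starting point,
\begin{equation}\label{diag}
V_s(x,y)\le C(1+s)^{-\nu/2},\qquad E[I(\xi(s))]\le C(1+s)^{-1/2}.
\end{equation}

{\bf Step 1.} We show that
\begin{equation}\label{upper}
V_t(x,y)\le K\Gamma_t(x,y)+\negl\qquad\text{for }t_*\le t\le T.
\end{equation}
By Lemma \ref{local}(a), we may assume $|y-x|\le\nu L\sqrt t$. Let $e$ be a unit vector with $e\cdot(y-x)=|y-x|$. The martingale $N_s=e\cdot(\xi(s)-x)$ has jumps at most $2R$. By \eqref{gendiff}, its predictable quadratic variation up to time $t$ is at most $\sigma_R^2t+\int_0^tI(\xi(s))\,ds$.

By \eqref{diag}, this integral has mean at most $C\sqrt t$ from any starting point. By the Markov property, it exceeds $2Ck\sqrt t$ with probability at most $2^{-k}$. So it is at most $L^2\sqrt t$ w.o.p.

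Bernstein's inequality for martingales with jumps bounded by $b$ reads $P(N_s\ge a,\langle N\rangle_s\le v)\le\exp(-a^2/(2v+2ab))$; see \cite{vdG95}. Put $t'=t/L^4$ and $a=(|y-x|-\nu\sqrt t/L)^+$. In time $t'$ each particle moves at most $\sqrt t/L$, w.o.p. Hence \eqref{diag} gives
\[
V_t(x,y)\le C(t')^{-\nu/2}P(N_{t-t'}\ge a)+\negl
\le CL^{2\nu}t^{-\nu/2}\exp\Big(-\frac{|y-x|^2}{2\sigma_R^2t}\Big)+\negl
\]
when $a>0$. We used $a^2\ge|y-x|^2-Ct$ and $L^4R\le\sqrt t$. When $a=0$, the final bound is immediate from \eqref{diag}. This proves \eqref{upper}.

{\bf Step 2.} Let $g=\min_{i<j}|y_i-y_j|$. If $g\le L^8R$, the lemma follows from \eqref{upper}, so assume $g>L^8R$. Let $U_t$ be the kernel of $\nu$ independent walks with rates $p^R$. By Lemma \ref{local}(c), $U_t=\Gamma_t(1+O(K/\sqrt t))+\negl$. Integration by parts and \eqref{gendiff} give
\[
U_t(x,y)-V_t(x,y)=\int_0^t\sum_wV_s(x,w)H_{t-s}(w)\,ds,
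\]
where
\[
H_l(w)=\sum_{i<j}p^R_{w_j-w_i}\prod_{k\in\{i,j\}}\big[\pi_l(y_k-w_i)-\pi_l(y_k-w_j)\big]\prod_{k\ne i,j}\pi_l(y_k-w_k).
\]

If $|w_i-w_j|\le R$, then one of $y_i,y_j$ is at distance at least $g/2-R$ from both $w_i$ and $w_j$. So, by Lemma \ref{local}(a), $H_l$ is negligible for $l\le l_0:=(g/4L)^2$. Since $l_0\ge t_*$, Lemma \ref{local}(c) gives, for $l\ge l_0$,
\[
|H_l(w)|\le\frac Kl\,I(w)\,\Gamma_l(w,y)+\negl .
\]

For $s\le t_*$, each particle moves at most $L\sqrt{t_*}\le\sqrt t/L$, w.o.p. For such $w$, \eqref{gaussreg} gives $\Gamma_{t-s}(w,y)\le C\Gamma_t(x,y)+\negl$. By \eqref{diag}, these times contribute at most $Kt^{-1/2}\Gamma_t(x,y)+\negl$.

For $s\ge t_*$ we use \eqref{upper}. With $l=t-s$, the ratio $\Gamma_s(x,w)\Gamma_l(w,y)/\Gamma_t(x,y)$ is a normal density in $w$, with independent coordinates of variance $\sigma_R^2sl/t\ge1$. Its sum against $I(w)$ is at most $C\sqrt{t/(sl)}$. Up to a negligible term, these times therefore contribute at most
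\[
K\Gamma_t(x,y)\int_{l_0\wedge t}^t\frac1l\sqrt{\frac t{l(t-l)}}\,dl\le K\Big(\frac1g+\frac1{\sqrt t}\Big)\Gamma_t(x,y).\qedhere
\]
\end{proof}

\subsection{Midpoints}

\begin{lemma}\label{midpoint}
There is a power $K_0$ of $L$ with the following property. If $K_0R^2\le t\le T/2$, then $\xi$ can be coupled with a standard normal vector $N$, independent of $\xi(2t)$, so that w.o.p.
\[
\Big|\xi(t)-\tfrac12\big(\xi(0)+\xi(2t)\big)-\sigma_R\sqrt{t/2}\,N\Big|\le KR .
\]
\end{lemma}

\begin{proof}
Let $x=\xi(0)$, and fix a possible endpoint $y$. For $w\in\R^\nu$ with nearest lattice point $[w]$, put $\mu(w)=V_t(x,[w])V_t(y,[w])$. Its integral is $v=V_{2t}(x,y)$. Let $\psi$ be the normal density with mean $(x+y)/2$ and covariance $\sigma_R^2t/2$ times the identity. Then $\Gamma_t(x,w)\Gamma_t(y,w)=v'\psi(w)$, where $v'=\Gamma_{2t}(x,y)$.

{\bf Step 1. Comparing densities.} Apply Lemma \ref{kernel} and \eqref{gaussreg} on the ball $|w-x|\le2\nu L\sqrt t$, whose volume is polynomial in $T$. Outside this ball, $\mu$ and $v'\psi$ have negligible mass. We obtain $|\mu-v'\psi|\le Kv'\omega_t\psi$, up to a function of negligible integral.

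Since $\int\omega_t\psi\le CLR/\sqrt t$, we get $|v-v'|\le Kv'R/\sqrt t+\negl$. For a large enough power $K_0$, this gives $v'\le2v+\negl$. Consequently
\begin{equation}\label{denscomp}
|\mu-v\psi|\le Kv\,\omega_t\psi\quad\text{up to a function of negligible integral.}
\end{equation}

{\bf Step 2. A weighted Poincar\'e inequality.} Let $f:\R^\nu\to[0,1]$ be Lipschitz, and put $F=|f-\int f\psi|$. We claim that
\begin{equation}\label{hardy}
\int F\omega_t\psi\le KR\int|\nabla f|\psi+\negl .
\end{equation}
The Gaussian $L^1$ Poincar\'e inequality \cite{Pis86} states that $\int F\psi\le C\sqrt t\int|\nabla f|\psi$. It takes care of the term $R/\sqrt t$ in $\omega_t$, and of the $(i,j)$ term on the region $|w_i-w_j|>\sqrt t$.

For the remaining region, consider a line parallel to the $i$th axis. On it, $F\psi$ is bounded by the integral of $|\partial_i(F\psi)|$ along the line. The weight $R/(R+|w_i-w_j|)$ has integral at most $CRL$ over $|w_i-w_j|\le\sqrt t$. So this region contributes at most $CRL\int|\partial_i(F\psi)|$. Finally, $|\partial_i\psi|\le CLt^{-1/2}\psi$ outside a set on which $|\partial_i\psi|$ has negligible integral. Hence
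\[
\int|\partial_i(F\psi)|\le\int|\nabla f|\psi+\frac{CL}{\sqrt t}\int F\psi+\negl\le CL\int|\nabla f|\psi+\negl,
\]
which proves \eqref{hardy}.

{\bf Step 3. Transport.} Since $\int(\mu-v\psi)=0$, \eqref{denscomp} and \eqref{hardy} give $r_0=KR$ such that, for all $f$ as above,
\[
\int f\mu\le v\int\big(f+r_0|\nabla f|\big)\psi+\negl .
\]
Let $A$ be closed, let $r=L^2r_0$, and let $A^r$ be the closed $r$-neighborhood of $A$. Take
\[
f(w)=\big(1-\exp\{(\mathrm{dist}(w,A)-r)/r_0\}\big)^+ .
\]
Then $f=1-e^{-L^2}$ on $A$, and $f+r_0|\nabla f|\le1_{A^r}$ almost everywhere. Hence
\[
\int_A\frac\mu v\le\int_{A^r}\psi+\frac{\negl}v\qquad\text{for all closed }A.
\]
By Strassen's theorem \cite{Str65}, such an inequality yields a coupling of $\mu/v$ and $\psi$ whose components are more than $r$ apart with probability at most $\negl/v$. Rounding the first component gives the conditional law of $\xi(t)$ given $\xi(2t)=y$. Standardizing the second gives $N$, whose law does not depend on $y$.

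Multiply the failure probability by $v=P(\xi(2t)=y)$, and sum over the polynomially many $y$ with $|y-x|\le2\nu L\sqrt t$. The other values of $y$ have negligible total probability.
\end{proof}

\begin{proof}[Proof of Proposition \ref{bridge}]
Sample $\xi(\Delta)$, and bisect $[0,\Delta]$ until the intervals are shorter than $2K_0R^2$. At each bisection, sample the midpoint and a normal vector from the coupling of Lemma \ref{midpoint}, given the two endpoints. By the Markov property, $\xi$ has the correct law at the dyadic times.

Each normal vector is standard given everything sampled before it. So these vectors are independent of each other and of $\xi(\Delta)$. Use them to define $\Theta$ at the dyadic times by L\'evy's construction, and then fill in both processes with their own bridges.

There are at most $T$ bisections, so all of them succeed w.o.p. The error at a midpoint is then within $KR$ of the average of the errors at the two endpoints. There are $O(L)$ generations, so the error at all dyadic times is at most $KR$. On the shortest intervals both processes oscillate by at most $KR$ w.o.p., by Lemma \ref{local}(a) and the Gaussian tail bound.
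\end{proof}

\section{Limit laws and lower bounds}\label{laws}

Put $z_t(x)=\sigma b_t(x+a_t)$. Let $\Lambda_t(x)=\sum_{i\in S}P(W_i(t)>z_t(x))$ and $\mathcal A(\lambda)=\lambda\sum_{i\in S}e^{\lambda i}$. The following asymptotics are uniform in $|x|\le(\log t)^{1/3}$.

For $w=z_t(x)/(\sigma\sqrt t)$ we have $w\sim\sqrt{\log t}$, and Mills' ratio gives $\bar\Phi(w)\sim e^{-x}/b_t$. Also $\bar\Phi(w+v)\le\bar\Phi(w)e^{-wv}$ for $v\ge0$, with asymptotic equality when $wv$ is bounded. Taking $v=|i|/(\sigma\sqrt t)$ and summing over $i$, we get
\begin{equation}\label{mean}
\Lambda_t(x)=e^{-x}\Big(\sigma\mathcal A\Big(\frac1{\sigma b_t}\Big)+o(1)\Big).
\end{equation}
By the Hardy--Littlewood Tauberian theorem \cite[XIII.5]{Fel71}, $\mathcal A(\lambda)\to\rho$ as $\lambda\downarrow0$ if and only if $S$ has density $\rho$. Differentiation gives
\begin{equation}\label{speed}
\partial_tz_t(x)\sim\sigma/(2b_t).
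\end{equation}

\subsection{Proof of Theorem \ref{limit}}

Clearly (iii) implies (i). Suppose that (i) holds. Then $P(X_t>2\sigma\sqrt{t\log t})\to0$, so \eqref{T} holds by Proposition \ref{sharp}(d), proved below. By Theorem \ref{strong}(c), $W_t^{(0)}$ has the same Gumbel limit as $X_t$. The terms of $\Lambda_t(0)$ tend to zero uniformly, so
\[
P(W_t^{(0)}\le z_t(0))=e^{-\Lambda_t(0)}+o(1).
\]
Hence $\Lambda_t(0)\to\sigma\rho$, and \eqref{mean} gives (ii).

Suppose that (ii) holds. By Theorem \ref{strong}(c), it suffices to prove (iii) for the Brownian system, where the argument is essentially that of \cite{BR77}. By \eqref{speed}, we may work with the paths
\[
s\mapsto\frac{W_i(t+sb_t^2)}{\sigma b_t}-a_t-\frac s2 .
\]
Their increments are independent Brownian motions with drift $-1/2$, independent of their starting points. By \eqref{mean} and the Poisson limit theorem for independent rare events, the starting points converge on every half-line $(-J,\infty)$ to the Poisson process $\{x_l\}$.

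It remains to discard the paths starting below $-J$. Bounding the concave function $\log\bar\Phi$ by its tangent at $z_t(0)/(\sigma\sqrt t)$ gives $\Lambda_t(x)\le Ce^{2|x|}$ for all $x\le0$ and large $t$. So the expected number of discarded paths that exceed $-J/2$ by time $s_0$ is at most
\[
C\sum_{j\ge J}e^{2j}e^{-(j-J/2)^2/(2s_0)},
\]
which tends to $0$ as $J\to\infty$. The same bound holds for the limit system. The $m+1$ paths that start highest stay above $-J/2$ until time $s_0$ with probability tending to $1$, as $t\to\infty$ and then $J\to\infty$. This proves (iii). \qed

\subsection{Proof of Theorem \ref{lil}}

By Theorem \ref{strong}(b), we may replace $X_t$ by $W_t^{(0)}$ in the definition of $G_t$. Put $\theta=\sigma\rho$ and $s_k=\exp(k^\alpha)$, so that $\log k=\alpha^{-1}\log\log s_k$. All the levels $x$ below satisfy $|x|\le2\log k$, so \eqref{mean} and \eqref{speed} apply. Fix $\eps\in(0,1)$.

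{\bf Step 1.} Let $\alpha<1/2$. Then $s_{k+1}-s_k=o(b_{s_k}^2)$, so $z_t(x)$ varies by $o(b_{s_k})$ on $[s_k,s_{k+1}]$. By the reflection principle, $G_t$ exceeds $x$ somewhere in this interval with probability at most $2\Lambda_{s_{k+1}}(x-1)\le Ce^{-x}$. This is summable for $x=(1+\eps)\log k$.

Next, count the particles that are beyond $z_{s_k}(x+\eps)$ at time $s_k$ and move by less than $\eps\sigma b_{s_k}/2$ during the interval. The count is a sum of independent indicators, with mean $(1+o(1))\theta e^{-x-\eps}$. If it is positive, then $G_t>x$ throughout the interval. When $\theta e^{-x}=e^{2\eps}\log k$, the probability that it vanishes is summable. Thus, almost surely,
\[
\limsup_{t}\frac{G_t}{\log\log t}\le\frac{1+\eps}\alpha,\qquad\liminf_t(G_t+\log\log\log t)\ge\log(\alpha\theta)-2\eps .
\]
Applied to the full step, the first bound also shows that $\limsup_tW_t^{(0)}/\sqrt{t\log t}\le\sigma$ for every $S$.

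{\bf Step 2.} Let $1/2<\alpha<1$. Let $h_i$ be the conditional probability that $W_i(s_k)>z_{s_k}(x)$, given the past up to time $s_{k-1}$. Put $H_k=\sum_ih_i$ and $Q_k=\sum_ih_i^2$. Then $EH_k=\Lambda_{s_k}(x)$ and $\mathrm{Var}\,H_k\le EQ_k$.

If two conditionally independent continuations of $W_i$ both exceed the level, then so does their average. This average is normal with variance $\sigma^2s_k(1-\tau_k)$, where $\tau_k=(1-s_{k-1}/s_k)/2\sim\alpha k^{\alpha-1}/2$. Since $\bar\Phi(v/\sqrt{1-\tau})\le\bar\Phi(v)e^{-\tau v^2/2}$ for $v\ge0$, we get
\[
EQ_k\le\Lambda_{s_k}(x)\exp(-ck^{2\alpha-1}).
\]
So almost surely $|H_k-\Lambda_{s_k}(x)|+Q_k\le k^{-2}$ for all large $k$.

The conditional probability that $G_{s_k}\le x$ is $\prod_i(1-h_i)$, which then lies between $e^{-H_k-Q_k}$ and $e^{-H_k}$. For $x=\log k$, the event $\{G_{s_k}>x\}$ has conditional probability at least $c/k$. For $\theta e^{-x}=e^{-\eps}\log k$, the event $\{G_{s_k}\le x\}$ has conditional probability at least $1/k$. By the conditional Borel--Cantelli lemma, both occur infinitely often. Thus the $\limsup$ is at least $1/\alpha$, and the $\liminf$ is at most $\log(\alpha\theta)+\eps$.

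Let $\eps\to0$ and $\alpha\to1/2$ in both steps. \qed

\subsection{Proof of Proposition \ref{sharp}}

(a) Fix $y\ge1$ with $p_y>0$. For dyadic $T$, place consecutive slots of length $c_1L$ in $[T,2T]$, where $c_1=c_2^2/(100\sigma^2)$. Consider the stirring particle that leads at the start of a slot. Given the past, it makes $\lceil c_2L\rceil$ jumps of size $+y$ and no other jumps in the slot with probability at least $T^{-1/2}$, if $c_2$ is small enough. So w.o.p.\ $X$ increases by at least $c_2L$ across some slot.

A given $W_i$ increases by $c_2L/2$ across a given slot with probability at most $T^{-12}$. Moreover, w.o.p.\ only particles with $i\ge-T$ ever lead during $[T,2T]$. By the Borel--Cantelli lemma, for all large $T$ we have $|X-W^{(0)}|\ge c_2L/4$ at one end of some slot.

(b) Jumps of the leading particle to the right are never blocked. So $X$ makes upward jumps larger than $t^{1/r}$ at rate at least $P(Y>t^{1/r})$. The integral of this rate diverges, while $W^{(0)}$ is continuous.

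For the last two parts, put $\ell_t=\sqrt{t\log t}$ and take $A\ge1$. L\'evy's inequality for the largest summand gives $P_0(\zeta_t>x)\ge ctP(|Y|>x)$ for $x\ge\ell_t$ and large $t$. With Condition \ref{ic}, this yields
\begin{equation}\label{bigjump}
\sum_{i\in S}P_0\big(\zeta_t>2A\ell_t+2|i|\big)\ge ct\,E\big[|Y|;|Y|>4A\ell_t\big].
\end{equation}

(c) Let $s_k=8^k$. The events $\{\zeta_i(s_k)-\zeta_i(s_{k-1})>2A\ell_{s_k}+2|i|\}$ are independent over $i$ and $k$. Their probabilities have a finite sum for each $k$. If \eqref{M} fails, \eqref{bigjump} shows that the total sum is infinite, so they occur for infinitely many $k$. When one occurs, either $\zeta_i(s_k)$ or $2i-\zeta_i(s_{k-1})$ exceeds $A\ell_{s_k}$.

The families $\{2i-\zeta_i\}$ and $\{\zeta_i\}$ have the same law, and $A$ is arbitrary. Hence $\limsup_k\max_i\zeta_i(s_k)/\ell_{s_k}=\infty$ with probability at least $1/2$. Each $s_k$ is a cube, so Theorem \ref{exact} with $\gamma=3$ transfers this to $X$.

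(d) Let $N$ be the number of particles beyond $A\ell_t$ at time $t$. By \eqref{negcor}, $\mathrm{Var}\,N\le EN$, so $P(N\ge1)\ge EN/(1+EN)$. If $P(X_t>A\ell_t)\to0$, then $EN\to0$. Since $EN$ dominates the left side of \eqref{bigjump}, we get $t\ell_tP(|Y|>4A\ell_t)\to0$, which is \eqref{T}. \qed

\appendix
\section{Appendix}

The first lemma is used for Theorem \ref{exact}, and needs only $E|Y|<\infty$.

\begin{lemma}\label{rough}
Let $M(t,z)=\sum_{i\in S}P_i(\zeta_t>z)$, where $z\ge0$.
\begin{enumerate}
\item[(a)] For large $t$, uniformly in $z$, $M(t,z)\ge c\sqrt t\,(\log t)^{-2}\big(P_0(\zeta_t>z)-t^{-2}\big)$.
\item[(b)] For every integer $J\ge2$, $M(t,z)\le J\,M((1-1/J)t,z)+2^{1-J}tE|Y|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Fix $y\ge1$ with $p_y>0$, and put $l=\lfloor\sqrt t/\log^2t\rfloor$. The number $N$ of jumps of size $+y$ is Poisson, and is independent of the other jumps. For $|n-p_yt|\le\sqrt t\log t$ we have $P(N=n+l)\ge P(N=n)/2$. The other values of $n$ have total probability at most $t^{-2}$. Thus
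\[
P_0(\zeta_t>z+l)\ge\tfrac12\big(P_0(\zeta_t>z)-t^{-2}\big).
\]
Now sum over $i\in S\cap[-l,0]$.

(b) Split $\zeta_t-\zeta_0$ into $J$ increments over equal times. If $\zeta_t>z$ and some increment is nonpositive, then the walk still ends beyond $z$ when that increment is deleted. This gives the first term. The remainder is at most $E_0[\zeta_t;\text{all increments positive}]\le2^{1-J}JE_0[\zeta_{t/J}^+]$.
\end{proof}

In the next lemma, $\pi_t$ and $\varphi_t$ are as in Section \ref{bridges}. Directly from the formula for $\varphi_t$, if $t\ge1$, $|t'-t|\le t/L^2$ and $|y'-y|\le\sqrt t/L$, then
\begin{equation}\label{gaussreg}
\varphi_{t'}(y')=\varphi_t(y)\Big(1+O\Big(\frac{L|y'-y|}{\sqrt t}+\frac{L^2|t'-t|}t\Big)\Big)+\negl .
\end{equation}

\begin{lemma}\label{local}
Assume \eqref{T}, $L^2\le R\le2T^{2/5}$ and $t\le T$.
\begin{enumerate}
\item[(a)] W.o.p., a walk with rates $p^R$ moves at most $\max(L\sqrt t,L^2R)$ up to time $t$.
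\item[(b)] $\sup_y\pi_t(y)\le C(1+t)^{-1/2}$.
\item[(c)] If $t\ge L^{12}R^2$, then $\pi_t(y)=\varphi_t(y)(1+O(L^5/\sqrt t))+\negl$. Moreover, for integers $|j|\le R$,
\[
|\pi_t(y+j)-\pi_t(y)|\le C|j|L^5t^{-1/2}\varphi_t(y)+\negl .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is Bernstein's maximal inequality. For the rest, put $\chi(w)=\sum_jp_j^R(e^{wj}-1)$. For real $\theta$,
\[
\pi_t(y)=\frac1{2\pi}\int_{-\pi}^\pi\exp\big\{t\chi(\theta+\mathrm ik)-(\theta+\mathrm ik)y\big\}\,dk .
\]
Let $|\theta|\le1/R$. By irreducibility, $\mathrm{Re}\,\chi(\theta+\mathrm ik)\le\chi(\theta)-ck^2$ on $[-\pi,\pi]$, uniformly for large $R$. Taking $\theta=0$ gives (b).

By \eqref{T}, $\sum_j|j|^3p_j^R\le CL^2$. So $\chi(w)=\sigma_R^2w^2/2+O(L^2|w|^3)$ when $|\mathrm{Re}\,w|\le1/R$. For $|y|\le L\sqrt t$, take $\theta=y/(\sigma_R^2t)$. The range $|k|>L/\sqrt t$ contributes a negligible amount. On the remaining range, the exponent equals
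\[
-\frac{y^2}{2\sigma_R^2t}-\frac{\sigma_R^2tk^2}2+O\Big(\frac{L^5}{\sqrt t}\Big).
\]
For $|y|>L\sqrt t$, both $\pi_t(y)$ and $\varphi_t(y)$ are negligible. This proves the first claim in (c), and the second follows from \eqref{gaussreg}.
\end{proof}

The last two lemmas use the notation of Section \ref{mainproof}.

\begin{lemma}\label{first}
\begin{enumerate}
\item[(a)] The expected number of high $W_i$ is $O(T^{2\delta})$.
\item[(b)] The expected total number of jumps larger than $R$ made by high walks $\zeta_i$ up to time $T'$ is $O(T^{-\delta}+e_T)$. The same holds for the $\xi_i$.
\item[(c)] Let $(\zeta_i,W_i)$ be translates in law of a single coupled pair, and let $\mathcal B$ be an event of negligible probability for the increments of that pair. Then the expected number of $i$ for which $\mathcal B$ occurs and $\zeta_i$ or $W_i$ is high is negligible.
\end{enumerate}
\end{lemma}

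\begin{proof}
All maxima below are over $[0,T']$. Put $\lambda=z/(\sigma^2T')$, so that $(1-4\delta)L\le\lambda z\le L$. Doob's inequality gives $P(W_i\text{ is high})\le T^{-1/2+2\delta}e^{-\lambda|i|}$. Summing over $i$ proves (a).

For (b), let $\hat\zeta$ be $\zeta$ with the jumps larger than $\delta z$ removed. We use $\cosh v-1\le v^2/2+|v|^{5/2}e^{|v|}$ and $E|Y|^{5/2}<\infty$ to get
\[
\log E_0\big[e^{\lambda\hat\zeta_{T'}}\big]\le\tfrac12\lambda^2\sigma^2T'+CT\lambda^{5/2}T^\delta\le\tfrac12\lambda^2\sigma^2T'+C .
\]
Doob's inequality now gives $\sum_{i\le0}P_i(\max\hat\zeta\ge(1-\delta)z)\le CT^{3\delta}$.

By the Mecke formula for the Poisson process of jumps, for any level $z'\ge1$,
\begin{equation}\label{mecke}
\sum_{i\le0}E_i\big[\#\{\text{jumps of size }y\};\ \max\zeta\ge z'\big]\le T'p_y\sum_{i\le0}P_i(\max\zeta\ge z'-|y|).
\end{equation}
The last sum is at most $|y|+E_0\max\zeta\le|y|+C\sqrt T$. So the sizes $|y|>\delta z$ contribute $O(e_T)$ in total. With $z'=(1-\delta)z$, this shows that
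\[
\sum_{i\le0}P_i\big(\max\zeta\ge(1-\delta)z\big)\le CT^{3\delta}+Ce_T\le CT^{3\delta}.
\]
Now use \eqref{mecke} with $z'=z$. By \eqref{Rcond}, the sizes $R<|y|\le\delta z$ contribute at most $CT^{-4\delta}T^{3\delta}$. This proves (b), and the same bound holds for the $\xi_i$ because they have the same marginal laws.

For (c), translate the pair to start at $0$. The expected number in question is at most
\[
E[\max\zeta+\max W;\,\mathcal B]\le C\sqrt{T\,P(\mathcal B)}.\qedhere
\]
\end{proof}

\begin{lemma}\label{single}
The walk $\zeta$ can be coupled with a Brownian motion $W$ of variance $\sigma^2$ and the same starting point, so that the following hold for all large $T$.
\begin{enumerate}
\item[(a)] $W$ is independent of the jumps larger than $R$ that $\zeta$ makes up to time $T'$.
\item[(b)] The probability that there is no such jump and yet $\max_{s\le T'}|\zeta_s-W(s)|>KR$ is negligible.
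\end{enumerate}
\end{lemma}

\begin{proof}
We use Sakhanenko's theorem \cite{Sak84}. It states that independent centered variables $Z_j$ with $\lambda E[|Z_j|^3e^{\lambda|Z_j|}]\le E[Z_j^2]$ can be coupled with independent centered normal variables $N_j$ of the same variances so that, for an absolute constant $c$,
\[
E\exp\Big(c\lambda\max_{k\le n}\Big|\sum_{j\le k}(Z_j-N_j)\Big|\Big)\le1+\lambda\Big(\sum_{j\le n}E[Z_j^2]\Big)^{1/2}.
\]

For $l\ge l_0$, with $l_0$ a large constant, call a jump in the block $(2^l,2^{l+1}]$ \emph{short} if its size is at most $R_l=R(2^l)$. Call all other jumps \emph{long}, including those before time $2^{l_0}$. Let $Z_j$ be the sum of the short jumps in a unit interval of the block. Conditioning on the Poisson number of jumps gives $E[|Z_j|^3e^{|Z_j|/R_l}]\le CR_lE[Z_j^2]$. So the theorem applies with $\lambda=c'/R_l$ for a small constant $c'$.

Apply it independently in each block and independently of the long jumps. Interpolate the normal sums by Brownian bridges, and multiply the result by $\sigma/\sigma_{R_l}$. Together with an independent Brownian piece on $[0,2^{l_0}]$, this defines $W$. Since $R_l\le R$ when $2^l\le T'$, (a) holds.

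In each of the $O(L)$ blocks that meet $[0,T']$, three errors are at most $KR$ w.o.p.: the error at integer times, the oscillation over unit intervals, and the effect of the rescaling, which is controlled by \eqref{Rcond}. Also by \eqref{Rcond}, the total number of long jumps is Poisson with finite mean, so it is at most $L$ w.o.p. On the event in (b), each long jump up to time $T'$ has size at most $R$. This proves (b).
\end{proof}

\end{document}
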